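\documentclass[11pt]{amsart}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\title[Uniform Linear Artin Approximation]{On The Uniform Linearity Of Artin Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\mbf}{\mathbf}
\newcommand{\mf}{\mathfrak}

\begin{document}

\begin{abstract}
Dinh obtained a linear bound in the strong Artin approximation theorem,
over an excellent Henselian local ring containing a field, for approximate
solutions that meet the non-smooth locus only along a fixed curve. We prove
such a bound over every excellent Henselian local ring, with a single constant
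for all curves of bounded degree and for approximation modulo all ideals.
The curve cannot be replaced by any locus of larger dimension, and the constant
can grow arbitrarily fast with the degree. In particular, Artin functions over
a power series ring in four variables need not be bounded by polynomials.
\end{abstract}

\maketitle


\section{Introduction}


Rings are commutative with identity. They are also Noetherian, apart from those
built from ultrapowers in Section 2. If $\mbf f=(f_1,\ldots,f_r)$ is a system of
polynomials in $R[X_1,\ldots,X_N]$, or an ideal of that ring, and $\mbf a\in R^N$,
then $\mbf f(\mbf a)$ stands for the ideal of $R$ generated by the values at
$\mbf a$. Congruences between vectors are meant coordinatewise. The length of a
module $M$ is written $\lambda(M)$.

\begin{definition}({\it Artin functions and linear approximation})
Let $(R,\mf m)$ be a local ring. For $n\geq1$ let $\beta_n(\mbf f)$ be the least
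positive integer $\beta$, if there is one, such that every $\mbf a\in R^N$ with
$\mbf f(\mbf a)\subseteq\mf m^\beta$ is congruent modulo $\mf m^n$ to a zero of
$\mbf f$. We call $n\mapsto\beta_n(\mbf f)$ the Artin function of $\mbf f$. The
system has the linear approximation property (LAP) if $\beta_n(\mbf f)\leq Cn$
for some constant $C$. The ring has LAP if all systems over it do.
\end{definition}

Two fundamental facts about an excellent Henselian local ring $R$ will be used
freely (\cite{artin}, \cite{pfisterpopescu}, \cite{popescu}; see the survey
\cite{survey}). A polynomial system over $R$ that is solvable in $\widehat R$ is
solvable in $R$. This is the approximation property (AP). Moreover
$\beta_n(\mbf f)$ exists for all $\mbf f$ and $n$. This is the strong
approximation property (SAP).

The problem of estimating Artin functions goes back to Artin (see the
introduction of \cite{rond4}). Greenberg (\cite{greenberg}) proved LAP for
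excellent Henselian discrete valuation rings. In higher dimension LAP fails:
Rond (\cite{rond1}, \cite{rond2}) found Artin functions of at least quadratic
growth, and we know of no earlier example with a larger lower bound. For an
ideal other than $\mf m$ an Artin function may not exist at all, as Spivakovsky
(\cite{spiva}) showed for Henselian pairs.

Linear bounds survive if one restricts the set along which $\mbf a$ meets the
non-smooth locus of $\mbf f$. Elkik (\cite{elkik}) treated the case in which
this set lies in the zero set of the ideal of approximation. Constructive
versions are in \cite{pp2} and \cite{kpp}. Dinh (\cite{dinh}) allowed a fixed
one-dimensional subscheme of $\operatorname{Spec}R$, assuming that $R$ contains
a field. Rond (\cite{rond4}, extending \cite{rond3}) let the curve vary with
bounded multiplicity, and gave explicit constants, when $R=k[[x,y]]$, the field
$k$ is infinite, and $\mbf f$ has coefficients in $k[x,y]$.

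Our main theorem, proved in Section 2, lets the curve vary in any excellent
Henselian local ring, with no condition on the dimension, the characteristic,
the residue field or the coefficients. It also replaces $\mf m^n$ by an
arbitrary ideal, on which the constant does not depend. Section 3 shows that
linearity fails for every locus of dimension at least two. In Section 4 we
construct an Artin function of at least exponential growth, and others that
exceed any prescribed function infinitely often. These examples show that the
constant in the main theorem admits no general bound.


\section{Main Theorem}


The non-smooth locus is measured by the following ideal.

\begin{definition}(Elkik~\cite{elkik})
Let $\mbf f=(f_1,\ldots,f_r)\subseteq R[\mbf X]$, where $\mbf X=(X_1,\ldots,X_N)$.
For $\Gamma\subseteq\{1,\ldots,r\}$ put $\mbf f_\Gamma=(f_i)_{i\in\Gamma}$, and let
$\Delta_\Gamma$ be the ideal of $|\Gamma|$-minors of the Jacobian matrix of
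$\mbf f_\Gamma$. Set
$$
H_{\mbf f/R}=\sum_\Gamma\Delta_\Gamma\cdot
\big((\mbf f_\Gamma):_{R[\mbf X]}(\mbf f)\big).
$$
\end{definition}

The result that we strengthen is the following.

\begin{theorem}\label{dinh}\cite[Theorem 2.4]{dinh}
Suppose that $(R,\mf m)$ is excellent and Henselian, has dimension $d$ and
contains a field. Fix $\mbf f$, and fix $t_1,\ldots,t_{d-1}\in R$ with each $t_i$
outside the minimal primes of $(t_1,\ldots,t_{i-1})$. For a suitable linear
function $\beta$, every $\mbf a$ with $\mbf f(\mbf a)\subseteq\mf m^{\beta(n)}$ and
$t_1,\ldots,t_{d-1}\in\mbf f(\mbf a)+H_{\mbf f/R}(\mbf a)$ is congruent modulo
$\mf m^n$ to a zero of $\mbf f$.
\end{theorem}

Here is our main theorem.

\begin{theorem}\label{main}
Let $(R,\mf m)$ be an excellent Henselian local ring, $\mbf f$ a system of
polynomials in $R[X_1,\ldots,X_N]$, and $e$ a positive integer. There is an
integer $C$, depending only on $R$, $\mbf f$ and $e$, with the following
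property. Let $I\subseteq\mf m$ be any ideal, and let $J$ be any ideal such that
$\mf m^e\subseteq J+zR$ for some $z\in\mf m$. If $\mbf a\in R^N$ satisfies
\begin{eqnarray*}
\mbf f(\mbf a)&\subseteq&I^C,\\
\mbf f(\mbf a)+H_{\mbf f/R}(\mbf a)&\supseteq&IJ,
\end{eqnarray*}
then $\mbf f$ has a zero $\mbf b\in R^N$ with $\mbf b\equiv\mbf a\pmod I$.
\end{theorem}

An ideal $J$ satisfies the hypothesis for some $e$ exactly when $\dim R/J\leq1$,
and $e$ serves as a bound for its degree. Taking $I=\mf m^n$ and
$J=(t_1,\ldots,t_{d-1})$ gives Theorem \ref{dinh}, with no field required and
with a linear function that depends on the $t_i$ only through $e$. Taking $J=R$
gives a linear bound in Elkik's situation, for our class of rings. Her bound has
slope one, whereas ours is independent of the ideal.

The proof first solves the equations modulo a power of an ideal that moves with
the unknowns, and then lifts the solution. This plan comes from Artin
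(\cite{artin}) and is also that of \cite{rond4}. There the first step rests on
Weierstrass division over a discrete valuation ring, which is not available for
a family of curves such as $(p-x^j)\subset\mathbb Z_p[[x]]$, $j\geq1$. We replace
it by a regular homomorphism constructed from an ultrapower. The use of
ultrapowers for linear bounds is borrowed from \cite{bdld} and \cite{mb}, where
it is applied to valuation rings.

We collect the results that will be quoted.

\begin{theorem}\label{quoted}
(i) \cite[Theorem 4.12]{huneke} For finitely generated modules $M'\subseteq M$
over a complete local ring there is $k\geq1$ such that
$\mf c^{j+k}M\cap M'\subseteq\mf c^jM'$ for all ideals $\mf c$ and all $j$.

(ii) \cite[Theorem 4.13]{huneke} For a complete local domain there is $k\geq1$
such that the integral closure of $\mf c^{j+k}$ lies in $\mf c^j$ for all ideals
$\mf c$ and all $j$. In particular $v^2\in\mf c^{2(j+k)}$ implies $v\in\mf c^j$.

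(iii) (Cohen, Gabber; see \cite{ks}) A complete local domain is module-finite
over a complete regular local subring such that the extension of fraction fields
is separable.

(iv) \cite{andre} A flat local homomorphism of local rings with excellent source
and geometrically regular closed fiber is regular.

(v) (\cite{popescu}; \cite[Tags 07GC, 07CI]{stacks}) If $S\to E$ is a regular
homomorphism, then $E$ is a filtered colimit of standard smooth $S$-algebras.
\end{theorem}

The first three lemmas provide the lifting step. We view the Jacobian matrix of
$p$ polynomials in $M$ variables, evaluated at a point, as a map $R^M\to R^p$.

\begin{lemma}\label{tougeron}(Tougeron \cite{tougeron})
Let $(R,\mf m)$ be a complete local ring, $\mbf g$ a system of polynomials over
$R$, and $\mbf y$ a point. Let $\mf d$ be an ideal that kills the cokernel of the
Jacobian matrix of $\mbf g$ at $\mbf y$. If $\mbf g(\mbf y)\subseteq\mf d^2\mf b$
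for an ideal $\mf b\subseteq\mf m$, then $\mbf g$ has a zero congruent to $\mbf y$
modulo $\mf b$.
\end{lemma}

\begin{proof}
Let $B$ be the Jacobian matrix and let the $d_i$ generate $\mf d$. Choose matrices
$B_j$ with $BB_j=d_j\,\mathrm{Id}$. Write the vector of values of $\mbf g$ at
$\mbf y$ as $\sum d_id_j\mbf c_{ij}$, where the $\mbf c_{ij}$ have entries in
$\mf b$. The vector of values at $\mbf y+\sum d_iB_j\mbf v_{ij}$ is then
$\sum d_id_j(\mbf c_{ij}+\mbf v_{ij}+\mbf q_{ij}(\mbf v))$, for polynomials
$\mbf q_{ij}$ with no terms of degree less than two. The equations
$\mbf v_{ij}=-\mbf c_{ij}-\mbf q_{ij}(\mbf v)$ can be solved in $\mf b$ by
iteration.
\end{proof}

\begin{lemma}\label{torsion}
Let $R$ be a complete local ring. There is $s\geq1$ such that, for every ideal
$\mf c$ and all $h,v\in R$, the relations $v\in h^sR+\mf c^s$ and $hv\in\mf c^s$
imply $v\in\mf c$.
\end{lemma}

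\begin{proof}
It is enough to find, for each finitely generated module $M$, an $s\geq1$ such
that
$$
h^{s+1}w\in\mf c^sM\ \Longrightarrow\ h^sw\in\mf cM
$$
for all $h$, $\mf c$ and $w\in M$. If $M=R/\mf p$ with $\mf p$ prime, the hypothesis
gives $(h^sw)^2\in\mf c^sM$, and Theorem \ref{quoted}(ii) applies.

By a prime filtration we are reduced to the case of a submodule $M'\subseteq M$
such that $s'$ works for $M'$ and $s''$ works for $M/M'$. Take $k$ as in Theorem
\ref{quoted}(i) and put $s=s'+(s'+k)s''$. Suppose $h^{s+1}w\in\mf c^sM$. The
element $h^{s-s'}w$ is a multiple of $(h^{s'+1})^{s''}$, and its product with
$h^{s'+1}$ lies in $(\mf c^{s'+k})^{s''}M$. By the choice of $s''$,
$$
h^{s-s'}w=u+w',\qquad u\in\mf c^{s'+k}M,\quad w'\in M'.
$$
Then $h^{s'+1}w'\in\mf c^{s'+k}M\cap M'\subseteq\mf c^{s'}M'$. Hence
$h^{s'}w'\in\mf cM'$, and $h^sw=h^{s'}u+h^{s'}w'\in\mf cM$.
\end{proof}

The next lemma is a uniform version of Elkik's lifting theorem. The induction on
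the number of generators is modeled on hers.

\begin{lemma}\label{lift}
Let $\mbf f$ be a system of polynomials over a complete local ring $(R,\mf m)$.
There is $s\geq1$ such that, for every ideal $I\subseteq\mf m$, every $\mbf a$ with
$\mbf f(\mbf a)\subseteq(H_{\mbf f/R}(\mbf a)I)^s$ is congruent modulo $I$ to a zero
of $\mbf f$.
\end{lemma}

\begin{proof}
Choose finitely many generators $h_1,h_2,\ldots$ of $H_{\mbf f/R}$, each being the
product of a minor in some $\Delta_\Gamma$ and an element of
$(\mbf f_\Gamma):(\mbf f)$. Put $H_l=(h_1,\ldots,h_l)$. We show by induction on $l$
that the statement holds, for some exponent $s_l$, with $H_l$ in place of
$H_{\mbf f/R}$. Since $H_0=0$, we can take $s_0=1$.

Let $l\geq1$ and let $\Gamma$ be the set attached to $h_l$. With $s$ as in Lemma
\ref{torsion}, put $\sigma=ss_{l-1}$ and $s_l=(2l+2)\sigma$. Suppose
$\mbf f(\mbf a)\subseteq(H_l(\mbf a)I)^{s_l}$, and consider the system
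$$
f_i(\mbf X)-\sum_{j<l}h_j(\mbf X)^\sigma W_{ij},\qquad i\in\Gamma.
$$
The cokernel of its Jacobian matrix at $(\mbf a,0)$ is killed by $h_l(\mbf a)$ and
by the $h_j(\mbf a)^\sigma$ with $j<l$, hence by $\mf d=H_l(\mbf a)^{l\sigma}$. Lemma
\ref{tougeron}, with $\mf b=(H_l(\mbf a)I)^{2\sigma}$, gives a zero
$(\mbf a',\mbf w)\equiv(\mbf a,0)\pmod{\mf b}$. By Nakayama's lemma
$H_l(\mbf a')=H_l(\mbf a)$.

Put $h=h_l(\mbf a')$ and $\mf c=H_{l-1}(\mbf a')I$. As $w_{ij}\in I^\sigma$, we have
$\mbf f_\Gamma(\mbf a')\subseteq\mf c^\sigma$, and so
$h\,\mbf f(\mbf a')\subseteq\mf c^\sigma$. On the other hand
$$
\mbf f(\mbf a')\subseteq\mf b\subseteq(hR+\mf c)^{2\sigma}\subseteq h^sR+\mf c^\sigma.
$$
Lemma \ref{torsion}, applied to the ideal $\mf c^{s_{l-1}}$, yields
$\mbf f(\mbf a')\subseteq\mf c^{s_{l-1}}$. Now apply the induction hypothesis to
$\mbf a'$.
\end{proof}

We turn to the curves. The bound on their degree enters through the following
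facts.

\begin{lemma}\label{curve}
Let $A$ be a one-dimensional complete Cohen--Macaulay local ring with a parameter
$z$ such that $\lambda(A/zA)\leq\ell$.

(i) Every submodule of $A^b$ is generated by $b\ell$ elements.

(ii) Every ideal $I$ primary to the maximal ideal contains a nonzerodivisor
$\zeta$ such that $I^{\ell^2(\ell+1)}\subseteq\zeta A$.
\end{lemma}

\begin{proof}
(i) The element $z$ is regular on every submodule $M\subseteq A^b$. So
$\lambda(M/zM)$ is the multiplicity of $z$ on $M$, which is at most its
multiplicity $b\lambda(A/zA)$ on $A^b$.

(ii) The ring $A$ has at most $\ell$ minimal primes $\mf p$. The normalization of
each $A/\mf p$ is a discrete valuation ring and gives a valuation
$v\colon A\to\mathbb Z_{\geq0}\cup\{\infty\}$, positive on $I$. Write
$I=(w_1,\ldots,w_\ell)$. Put $\zeta_0=0$ and $\zeta_i=\zeta_{i-1}+w_i^j$, where
$j\in\{1,\ldots,\ell+1\}$ is chosen so that
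$v(\zeta_i)=\min\{v(\zeta_{i-1}),jv(w_i)\}$ for all $v$. This is possible because
each $v$ excludes at most one $j$.

Then $\zeta=\zeta_\ell$ satisfies $v(\zeta)\leq(\ell+1)v(w_i)$ for all $v$ and $i$.
Thus $\zeta$ is a nonzerodivisor and $\theta=w_i^{\ell+1}/\zeta$ is integral over
$A$. The module $A[\theta]$ is isomorphic to an ideal of $A$, so it has $\ell$
generators and $\theta$ satisfies a monic equation of degree $\ell$. Multiplying
the equation by $\zeta^\ell$ gives $w_i^{\ell(\ell+1)}\in\zeta A$, and (ii) follows.
\end{proof}

In the next two lemmas $(S,\mf n)$ is a complete regular local ring of dimension
$d+1$. We call a sequence $t_1,\ldots,t_d\in\mf n$ {\it $\ell$-bounded} if
$\lambda(S/(t_1,\ldots,t_d,z))\leq\ell$ for some $z\in\mf n$. Such a sequence is
regular, and Lemma \ref{curve} applies to $S/(t_1,\ldots,t_d)$.

Fix $\ell$. Suppose that for each $\nu\in\mathbb N$ we are given an $\ell$-bounded
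sequence, generating an ideal $\mf t_\nu$, and an element $\zeta_\nu\in\mf n$ that is
a nonzerodivisor modulo $\mf t_\nu$. Fix a nonprincipal ultrafilter on $\mathbb N$.
The words ``almost all'' refer to it, and a star denotes an ultrapower. The ring
$S^*$ is a domain with a unique maximal ideal. We have $M\otimes_SS^*=M^*$ for
finitely generated $M$, so $S^*$ is flat over $S$. The given data define a regular
sequence $t_1,\ldots,t_d,\zeta$ in $S^*$. Put $\mf t=(t_1,\ldots,t_d)S^*$.

For a sequence $\gamma=(\gamma_\nu)$ of nonnegative integers tending to infinity
along the ultrafilter, let $\zeta^\gamma$ be the class of
$(\zeta_\nu^{\gamma_\nu})$. Define
$$
P=\bigcup_\gamma\zeta^\gamma S^*,\qquad
\Lambda=(S^*/P)[1/\zeta],\qquad
E=\varprojlim_j\Lambda/\mf t^j\Lambda .
$$
The ideal $P$ is a directed union of free modules, hence flat, and $P=P^2$. For a
finitely generated ideal $\mf b$ of $S^*$ we have
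\begin{equation}\label{closed}
\mf b+P=\bigcap_{c\geq1}(\mf b+\zeta^cS^*).
\end{equation}
Indeed, $\mf b$ is an ultraproduct of ideals $\mf b_\nu$. If $u$ lies in the right
side, let $\gamma_\nu$ be the largest $c\leq\nu$ with
$u_\nu\in\mf b_\nu+\zeta_\nu^cS$. Then $\gamma$ tends to infinity along the
ultrafilter and $u\in\mf b+\zeta^\gamma S^*$. The other inclusion is clear. Also,
since $\zeta_\nu$ is a nonzerodivisor modulo every power of $\mf t_\nu$,
\begin{equation}\label{transverse}
\mf t^j\cap P=\mf t^jP\qquad\text{for all }j.
\end{equation}

\begin{lemma}\label{regular}
The ring $E$ is Noetherian, $E/\mf t^jE=\Lambda/\mf t^j\Lambda$ for all $j$, and the
homomorphism $S\to E$ is regular.
\end{lemma}

\begin{proof}
{\it Step 1. The ring $\bar E=\Lambda/\mf t\Lambda$ has length at most $\ell$.}
Otherwise there are $u_1,\ldots,u_{\ell+1}\in S^*$ such that the image of each $u_i$
is not in $(u_1,\ldots,u_{i-1})\bar E$. Then
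$\zeta^cu_i\notin\mf t+(u_1,\ldots,u_{i-1})+P$ for all $c$. By (\ref{closed}) we can
successively choose integers $0=c_1\leq c_2\leq\cdots\leq c_{\ell+2}$ with
$$
\zeta^{c_i}u_i\notin\mf t+(u_1,\ldots,u_{i-1},\zeta^{c_{i+1}}).
$$
Modulo $\mf t$, none of the $\ell+1$ elements $\zeta^{c_i}u_i$ is in the ideal
generated by the others. So for almost all $\nu$ the local ring $S/\mf t_\nu$ has an
ideal minimally generated by $\ell+1$ elements, contrary to Lemma \ref{curve}(i).

Since $\mf t$ is finitely generated, it follows that $E$ is Noetherian and
$\mf t$-adically complete, with $E/\mf t^jE=\Lambda/\mf t^j\Lambda$
(\cite[Tags 05GG, 05GH]{stacks}).

\smallskip
{\it Step 2. $E$ is flat over $S$.}
Let $\mf a$ be an ideal of $S$, and take $k$ as in Theorem \ref{quoted}(i) for
$\mf a\subseteq S$. An element of $\mf aS^*\cap(\mf t^{j+k}+P)$ lies in
$(\mf t+\zeta^\gamma S^*)^{j+k}$ for some $\gamma$. Applying the theorem to the
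ideals $\mf t_\nu+\zeta_\nu^{\gamma_\nu}S$ we get
$$
\mf aS^*\cap(\mf t^{j+k}+P)\subseteq(\mf t^j+P)\mf aS^*.
$$
Now $\mf a\otimes_S(E/\mf t^jE)=\big(\mf aS^*/(\mf t^j+P)\mf aS^*\big)[1/\zeta]$. Hence
the kernel of $\mf a\otimes_SE\to E$ is contained in $\mf t^j(\mf a\otimes_SE)$ for
every $j$. It is zero by Krull's intersection theorem.

\smallskip
{\it Step 3. For every $\bar E$-module $\kappa$ we have
$\kappa\otimes_{S^*}E=\kappa$ and $\Tor_i^{S^*}(\kappa,E)=0$ for $i>0$.}
By (\ref{transverse}),
$\mf t^jE/\mf t^{j+1}E=(\mf t^j/\mf t^{j+1})\otimes_{S^*}\Lambda$. This module is free
over $\bar E$ on the monomials of degree $j$ in $t_1,\ldots,t_d$. So these elements
form a quasi-regular sequence in the Jacobson radical of the Noetherian ring $E$,
hence a regular sequence. The Koszul complex then gives
$(S^*/\mf t)\lot_{S^*}E=\bar E$.

As $P$ is flat, $P=P^2$ and $PE=0$, we have $P\lot_{S^*}E=0$, and therefore
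$\Lambda\lot_{S^*}E=E$. The flatness of $P$ and (\ref{transverse}) also give
$(S^*/\mf t)\lot_{S^*}\Lambda=\bar E$. Consequently
$$
\bar E\lot_{S^*}E=(S^*/\mf t)\lot_{S^*}\Lambda\lot_{S^*}E=\bar E,
$$
and $\kappa\lot_{S^*}E=\kappa\lot_{\bar E}(\bar E\lot_{S^*}E)=\kappa$.

\smallskip
{\it Step 4. The fibers.}
Let $\mf M$ be a maximal ideal of $E$. It contains $\mf tE$. Let $\mf p$ be its
contraction to $S$, and let $L$ be a finite extension of the fraction field of
$S/\mf p$. Let $\kappa$ be the residue field of a maximal ideal of
$E_{\mf M}\otimes_SL$. Such a maximal ideal lies over $\mf M$, so $\kappa$ is an
$\bar E$-module. By Theorem \ref{quoted}(iv) and the homological characterization
of regular local rings, it suffices to show that $\kappa$ has finite flat
dimension over $E\otimes_SL$.

Both $S^*$ and $E$ are flat over $S$, so $E\otimes_SL=(S^*\otimes_SL)\lot_{S^*}E$.
By Step 3,
$$
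\kappa\lot_{S^*\otimes_SL}(E\otimes_SL)=\kappa\lot_{S^*}E=\kappa .
$$
Thus a finite flat resolution of $\kappa$ over $S^*\otimes_SL$ gives one over
$E\otimes_SL$ by base change. It remains to find the former.

Choose a module-finite $S$-subalgebra $D\subseteq L$ with fraction field $L$. It is
a complete local domain. Let $D_0\subseteq D$ be a regular subring as in Theorem
\ref{quoted}(iii). Then $S^*\otimes_SD=D^*=D_0^*\otimes_{D_0}D$, and so
$S^*\otimes_SL=D_0^*\otimes_{D_0}L$. This ring is \'etale over a localization of
$D_0^*$, so a module over it is flat if and only if it is flat over $D_0^*$
(\cite[Tag 092C]{stacks}). It is therefore enough to prove that every
$D^*/\mf tD^*$-module $M$ has flat dimension at most $\dim D_0$ over $D_0^*$.

By passing to filtered colimits we may assume that $M$ is finitely presented. Then
$M$ is an ultraproduct of $D$-modules $M_\nu$ which, as $S$-modules, are quotients
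of $(S/\mf t_\nu)^b$ with $b$ independent of $\nu$. Let $k_0$ be the residue field
of $D_0$. Computing $\Tor_i^{D_0}(M_\nu,k_0)$ with the Koszul complex of $D_0$, we
see that it is a $D$-module which is an $S$-subquotient of $(S/\mf t_\nu)^{b'}$,
where $b'=2^{\dim D_0}b$. By Lemma \ref{curve}(i) it has $b'\ell$ generators over
$D$, so its dimension over $k_0$ is bounded independently of $\nu$. The minimal
free resolutions of the $M_\nu$ over $D_0$ thus have bounded ranks, and length at
most $\dim D_0$. Their ultraproduct is a free resolution of $M$ over $D_0^*$ of
length at most $\dim D_0$.
\end{proof}

This allows us to solve any system along a moving curve. No smoothness is assumed
in the next lemma.

\begin{lemma}\label{moving}
Let $\mbf G$ be a system of polynomials in $S[Y_1,\ldots,Y_M]$, where $M\geq d$, and
let $\ell\geq1$ and $\sigma\geq2$. There is an integer $C_0\geq1$ with the following
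property. If $I\subseteq\mf n$ is an ideal, $\mbf y\in S^M$, the sequence
$y_1,\ldots,y_d$ is $\ell$-bounded, and $\mbf G(\mbf y)\subseteq I^{C_0}$, then there
is $\mbf y'\equiv\mbf y\pmod I$ such that
$$
\mbf G(\mbf y')\subseteq(y_1',\ldots,y_d')^\sigma .
$$
\end{lemma}

\begin{proof}
Suppose that for each $\nu$ we have a counterexample $(I_\nu,\mbf y_\nu)$ to the
statement with $C_0=\nu$. For given $I$ and $\mbf y$, the existence of $\mbf y'$
amounts to the solvability of a system of polynomial equations over $S$. If the
conclusion holds for $I+\mf n^j$, then that system is solvable modulo $\mf n^j$. By
SAP, $(I_\nu+\mf n^j,\mbf y_\nu)$ is therefore still a counterexample for large $j$.
So we may assume that each $I_\nu$ is $\mf n$-primary.

Let $\mf t_\nu$ be generated by the first $d$ coordinates of $\mbf y_\nu$. Lemma
\ref{curve}(ii) gives $\zeta_\nu\in I_\nu$, a nonzerodivisor modulo $\mf t_\nu$, with
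$I_\nu^{\ell^2(\ell+1)}\subseteq\mf t_\nu+\zeta_\nu S$. Form $P$, $\Lambda$ and $E$ from
these data, and let $\mbf y$ be the class of $(\mbf y_\nu)$. Then
$\mbf G(\mbf y)\subseteq\mf t^j+\zeta^cS^*$ for all $j$ and $c$. By (\ref{closed}),
the image of $\mbf y$ in $E$ is a zero of $\mbf G$.

By Lemma \ref{regular} and Theorem \ref{quoted}(v), the resulting map
$S[\mbf Y]/(\mbf G)\to E$ factors through a standard smooth $S$-algebra. Add the
$Y_i$ to the generators $\mbf U$ of that algebra, together with equations
expressing them in terms of $\mbf U$. We obtain polynomials
$\mbf g=(g_1,\ldots,g_p)$ in $S[\mbf Y,\mbf U]$ with $(\mbf G)\subseteq(\mbf g)$, and a
zero $(\mbf y,\bar{\mbf u})$ of $\mbf g$ in $E$ at which the Jacobian matrix is
surjective.

Write $\bar{\mbf u}\equiv\mbf u/\omega\pmod{\mf t^\sigma E}$, where $\mbf u$ has entries
in $S^*$ and $\omega$ is a positive power of $\zeta$. For a large integer $m$, the
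polynomials $\omega^mg_i(\mbf Y,\mbf U/\omega)$ have coefficients in $S^*$, and their
values at $(\mbf y,\mbf u)$ lie in $\mf t^\sigma+P$. Let $\mbf Y^\alpha$ run over the
monomials of degree $\sigma$ in $Y_1,\ldots,Y_d$, and put
$$
\Psi_i=\omega^mg_i(\mbf Y,\mbf U/\omega)-\sum_\alpha\mbf Y^\alpha W_{i\alpha},
\qquad i=1,\ldots,p.
$$
There is $\mbf w$ with entries in $S^*$ such that $\Psi_i(\mbf y,\mbf u,\mbf w)\in P$
for all $i$.

Let $\Omega$ be the cokernel, over $S^*$, of the Jacobian matrix of $\Psi$ at this
point. The columns of the $W_{i\alpha}$ show that $\mf t^\sigma\Omega=0$. Since
$\sigma\geq2$, the other columns agree over $\bar E$ with those of the Jacobian
matrix of $\mbf g$, up to units. So $\Omega\otimes\bar E=0$, and hence
$\Omega\otimes\Lambda=0$. As $\Omega$ is finitely generated, for some integer $c$ we
have $\zeta^c\Omega\subseteq P\Omega\subseteq\zeta^{c+1}\Omega$. By Nakayama's lemma
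$\zeta^c\Omega=0$.

Now pass to components. For almost all $\nu$, the element $\zeta_\nu^c$ kills the
cokernel of the Jacobian matrix of $\Psi_\nu$ at $(\mbf y_\nu,\mbf u_\nu,\mbf w_\nu)$,
and the values of $\Psi_\nu$ there are divisible by $\zeta_\nu^{2c+2}$. Fix such a
$\nu$. By Lemma \ref{tougeron}, $\Psi_\nu$ has a zero $(\mbf y',\mbf u',\mbf w')$ in $S$
with $\mbf y'\equiv\mbf y_\nu\pmod{\zeta_\nu^2}$. Put $\mf t'=(y_1',\ldots,y_d')$. Then
$\mbf g(\mbf y',\mbf u'/\omega_\nu)\subseteq\mf t'^\sigma S[1/\zeta_\nu]$, so
$\mbf G(\mbf y')\subseteq\mf t'^\sigma S[1/\zeta_\nu]$. But
$y_1',\ldots,y_d',\zeta_\nu$ is a system of parameters of $S$, so $\zeta_\nu$ is a
nonzerodivisor modulo $\mf t'^\sigma$. Thus $\mbf G(\mbf y')\subseteq\mf t'^\sigma$.
Since $\zeta_\nu\in I_\nu$, this contradicts the choice of $(I_\nu,\mbf y_\nu)$.
\end{proof}

It remains to combine Lemmas \ref{lift} and \ref{moving}. As in \cite{dinh}, we
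adjoin equations that record the hypothesis on $H_{\mbf f/R}$.

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses pass to $\widehat R$, because
$H_{\mbf f/R}\subseteq H_{\mbf f/\widehat R}$. The conclusion says that the system
$\mbf f(\mbf a+\sum_jc_j\mbf X^{(j)})=0$ is solvable, where the $c_j$ generate $I$.
By AP it descends from $\widehat R$ to $R$. So we may assume that $R$ is complete.
Write $H=H_{\mbf f/R}$.

Present $R$ as $S/Q$, with $(S,\mf n)$ complete and regular. After adjoining a
variable that maps to zero we have $Q\not\subseteq\mf n^2$. Put $d=\dim S-1$ and
$\ell=e^d$. Let $F_i\in S[\mbf X]$ lift $f_i$. Choose generators $q_m$ of $Q$, and
generators $p_m$ of the preimage of $(\mbf f)+H$ in $S[\mbf X]$. Let $\mbf G$ be the
system
\begin{align*}
&F_i(\mbf X)-\sum_mq_mU_{im}&&(1\leq i\leq r),\\
&T_iW_j-\sum_mp_m(\mbf X)V_{ijm}&&(1\leq i\leq d,\ 1\leq j\leq\ell)
\end{align*}
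in the variables $\mbf T,\mbf W,\mbf X,\mbf U,\mbf V$, with $T_1,\ldots,T_d$ listed
first. Let $s$ be given by Lemma \ref{lift}, let $k$ be given by Theorem
\ref{quoted}(ii) for $S$, and put $\sigma=2(3s+k)$. Let $C_0$ be given by Lemma
\ref{moving}. We claim that $C=\sigma C_0$ has the required property.

Let $I,J,z,\mbf a$ be as in the theorem, and let $\tilde I,\tilde J$ be the
preimages of $I,J$ in $S$. Since $Q\not\subseteq\mf n^2$, we can lift $z$ to a member
of a regular system of parameters $z,x_1,\ldots,x_d$ of $S$. Choose
$t_i\in\tilde J$ with $t_i\equiv x_i^e\pmod z$. The sequence $t_1,\ldots,t_d$ is
$\ell$-bounded. Let $\mf t$ be the ideal it generates. By Lemma \ref{curve}(i) there
is an ideal $\mf w=(w_1,\ldots,w_\ell)\subseteq\tilde I$ with
$\tilde I\subseteq\mf t+\mf w$.

By the two hypotheses on $\mbf a$, the $t_i$, the $w_j$ and a lift of $\mbf a$ can be
completed to a point $\mbf y$ with $\mbf G(\mbf y)\subseteq\tilde I^C$. Lemma
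\ref{moving}, applied to the ideal $\tilde I^\sigma$, gives
$\mbf y'\equiv\mbf y\pmod{\tilde I^\sigma}$ with
$\mbf G(\mbf y')\subseteq\mf t'^\sigma$. Here $\mf t',\mf w',\mbf a'$ are obtained from
$\mbf y'$ as $\mf t,\mf w,\mbf a$ are from $\mbf y$. We also have
$\mbf G(\mbf y')\subseteq\tilde I^\sigma$. So the square of each element of
$\mbf G(\mbf y')$ lies in $(\mf t'\tilde I)^\sigma$, and by the choice of $k$,
$$
\mbf G(\mbf y')\subseteq(\mf t'\tilde I)^{3s}.
$$
Keeping the same letters for the images in $R$, we deduce that
\begin{equation}\label{after}
\mbf f(\mbf a')\subseteq(\mf t'I)^{3s},\qquad
\mf t'\mf w'\subseteq H(\mbf a')+\mf t'I^3 .
\end{equation}

We compute in $R/H(\mbf a')$. Since $\mbf a'\equiv\mbf a\pmod{I^3}$, in this ring
$I\mf t\subseteq\mbf f(\mbf a)+H(\mbf a)\subseteq I^3$. Hence
$I^2\subseteq I\mf t+\mf w\subseteq I^3+\mf w'$, and $I^2\subseteq\mf w'$ by Nakayama's
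lemma. Then (\ref{after}) gives $\mf t'I^2\subseteq\mf t'I^3$, so $\mf t'I^2=0$.

Thus $\mf t'I^2\subseteq H(\mbf a')$ in $R$, and
$$
\mbf f(\mbf a')\subseteq(\mf t'I^3)^s\subseteq(H(\mbf a')I)^s.
$$
By Lemma \ref{lift}, $\mbf f$ has a zero $\mbf b\equiv\mbf a'\equiv\mbf a\pmod I$.
\end{proof}

\noindent\textbf{Example}. Let $R$ be an excellent Henselian regular local ring of
dimension two, such as $\mathbb Z_p[[x]]$ or $\mathbb F_q[[x,y]]$. For any $\mbf f$
and $e$ there is $C$ such that, for all ideals $I\subseteq\mf m$, every $\mbf a$ with
$\mbf f(\mbf a)\subseteq I^C$ and $H_{\mbf f/R}(\mbf a)\not\subseteq\mf m^e$ is congruent
modulo $I$ to a zero of $\mbf f$. To see this, fix $e$ pairwise coprime irreducible
forms in $\operatorname{gr}_{\mf m}R$, of degrees at most $e'$, say. The initial
form of any $h\notin\mf m^e$ is prime to one of them. If $z$ lifts that form, then
$\mf m^{e+e'}\subseteq(h,z)$, and Theorem \ref{main} applies with $J=hR$. For
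$R=k[[x,y]]$ with $k$ infinite, $I=\mf m^n$ and coefficients in $k[x,y]$, this is
the linearity proved in \cite{rond4}.


\section{Loci Of Higher Dimension}


In this section we determine all ideals $J$ for which the analogue of Theorem
\ref{dinh} holds. We need an equation without LAP over an arbitrary domain of
dimension at least two. It is adapted from Rond's polynomial $X^2-ZY^2$, treated
in \cite{rond1} over power series rings of characteristic different from $2$.

\begin{lemma}\label{umbrella}
Let $(D,\mf m)$ be an excellent Henselian local domain of dimension at least two,
and let $0\neq x\in\mf m$. Then $X^2+xXY+ZY^2$ does not have LAP.
\end{lemma}

\begin{proof}
The normalization $\bar D$ is module-finite over $D$, and it is an excellent
Henselian local domain. Let $o$ denote the $\mf m\bar D$-adic order. By the
Artin--Rees lemma there is $\mu$ with $o(xw)\leq o(w)+\mu$ for all $w\in\bar D$.

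Suppose that $Cn$ bounds the Artin function, and put $k=2C$. Choose $p$ so large
that $x^{k-1}\notin\mf m^p$, and that $o(w(x-w))\geq p$ forces $o(w)>\mu$ or
$o(x-w)>\mu$. The latter is possible by SAP for $W(x-W)$ over $\bar D$. Since
$\dim\bar D/x\bar D\geq1$, Nakayama's lemma gives an element
$$
c\in\mf m^p,\qquad c\notin x\bar D+\mf m^{p+1}\bar D .
$$

In $D[\Theta]/(\Theta^2-x\Theta+c)$ write $\Theta^k=u+v\Theta$. Then
$v\equiv x^{k-1}\pmod c$, so $v\notin\mf m^p$. Taking norms,
$$
u^2+xuv+cv^2=c^k\in\mf m^{C(p+1)}.
$$
So the polynomial has a zero $(u',v',c')\equiv(u,v,c)\pmod{\mf m^{p+1}}$. Here $v'$
and $c'$ are nonzero. The element $w=-u'/v'$ satisfies $w(x-w)=c'$, so it lies in
$\bar D$. Exchanging $w$ and $x-w$ if necessary, we have $o(w)>\mu$. Then
$o(w^2)>o(w)+\mu\geq o(xw)$, and hence $o(xw)=o(c')\geq p$. Therefore
$c'=xw-w^2\in x\bar D+\mf m^{p+1}\bar D$, contrary to the choice of $c$.
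\end{proof}

\begin{theorem}\label{converse}
For a proper ideal $J$ of an excellent Henselian local ring $(R,\mf m)$, the
following are equivalent.

(i) $\dim R/J\leq1$.

(ii) For every system $\mbf f$ there is $C$ such that, for all $n\geq1$, every
$\mbf a$ with $\mbf f(\mbf a)\subseteq\mf m^{Cn}$ and
$\mbf f(\mbf a)+H_{\mbf f/R}(\mbf a)\supseteq J$ is congruent modulo $\mf m^n$ to a
zero of $\mbf f$.

In particular, $R$ has LAP if and only if $\dim R\leq1$.
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (i) implies (ii). If (i) fails, choose a prime
$\mf p=(q_1,\ldots,q_m)$ containing $J$ with $\dim R/\mf p\geq2$, and choose
$x\in\mf m\setminus\mf p$. Put
$$
f=X^2+xXY+ZY^2-q_1U_1-\cdots-q_mU_m .
$$
Then $H_{f/R}\supseteq\mf p\supseteq J$. Every approximate zero of $X^2+xXY+ZY^2$
over $R/\mf p$ lifts to an approximate zero of $f$ of the same order. So (ii) would
contradict Lemma \ref{umbrella}. The last assertion is the case $J=0$.
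\end{proof}


\section{Explicit Lower Bounds For Artin Functions}


We now study how the constant of Theorem \ref{main} grows with $e$. The idea is to
encode, by a fixed number of equations, a polynomial of arbitrary degree whose
roots are stable under a quadratic map. An exact solution requires a finite orbit.
An orbit that is nearly finite gives an approximate solution.


\subsection{Matrices of rank one}


Let $k$ be any field, let $V=k[[t]]$, and let $K$ be the fraction field of $V$. Let
$A\subset V[\xi,\eta][[u]]$ be the ring of all series $\sum_ju^jp_j(\xi,\eta)$ in
which $p_j$ has degree at most $j$ in each of $\xi$ and $\eta$. The elements of $A$
that are symmetric in $\xi$ and $\eta$ form the power series ring
$$
R=k[[t,x_1,x_2,x_3]],\qquad x_1=u,\quad x_2=u(\xi+\eta),\quad x_3=u\xi\eta .
$$
Let $\mf m$ be its maximal ideal. The ring $A$ is free over $R$ with basis $1,u\xi$.
Indeed, the coefficient of $u\xi$ in $p\in A$ is
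$(p(\xi,\eta)-p(\eta,\xi))/(u\xi-u\eta)$.

\begin{lemma}\label{rigid}
Let $\phi$ be a monic polynomial over $V$ of degree $e\geq1$. Let $a_{ij}\in A$,
$i,j\in\{0,1\}$, satisfy $a_{00}a_{11}=a_{01}a_{10}$ and
$$
a_{ij}\equiv u^e\phi(\xi)^i\phi(\eta)^j\pmod{(t,u^{e+1})V[\xi,\eta][[u]]}.
$$
Then there are polynomials $\phi_0,\phi_1,\psi_0,\psi_1$ in one variable over $V$
such that $\phi_i\equiv\psi_i\equiv\phi^i\pmod t$ and
$$
a_{ij}\equiv u^e\phi_i(\xi)\psi_j(\eta)\pmod{u^{e+1}V[\xi,\eta][[u]]}.
$$
\end{lemma}

\begin{proof}
Substitute $u=\xi_0\eta_0$, $\xi=\xi_1/\xi_0$ and $\eta=\eta_1/\eta_0$. Elements of $A$
become power series in $t,\xi_0,\xi_1,\eta_0,\eta_1$. Each of their monomials has the
same degree $m$ in $(\xi_0,\xi_1)$ as in $(\eta_0,\eta_1)$. We say that it has type
$(m,l)$ if its degree in $t$ is $l$. Let $\Phi_i$ and $\Phi'_j$ be the reductions
modulo $t$ of the forms $\xi_0^e\phi(\xi)^i$ and $\eta_0^e\phi(\eta)^j$.

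We use two elementary facts. First, a $2\times2$ matrix of determinant zero over a
factorial ring has the form $(P_iQ_j)$. Second, if $P_iQ_j=\Phi_i\Phi_j'$ for all
$i,j$ in $k[\xi_0,\xi_1,\eta_0,\eta_1]$, then $P_i=c\Phi_i$ and $Q_j=c^{-1}\Phi_j'$ for
some $c\in k^\times$. This holds because $\Phi_0,\Phi_1$ are coprime, as are
$\Phi_0',\Phi_1'$.

Suppose that some $a_{ij}$ contains a monomial of type $(m,l)$ with $m<e$. All such
monomials have $l\geq1$. Let $\rho$ be the maximum of $(e-m)/l$ over them, and give
a monomial of type $(m,l)$ the weight $m+\rho l$. All monomials of the $a_{ij}$ have
weight at least $e$, so the parts of weight $e$ form a polynomial matrix of
determinant zero. Set $t=1$ in this matrix. No cancellation occurs, because $m$
determines $l$. We obtain a matrix $(P_iQ_j)$ over $k[\xi_0,\xi_1,\eta_0,\eta_1]$ whose
forms of highest degree are $\Phi_i\Phi_j'$, and which has at least one term of
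lower degree.

By the second fact, the form of highest degree of $P_i$ is $c\Phi_i$. For the
grading in which $\xi_0,\xi_1$ have degree $1$ and $\eta_0,\eta_1$ have degree $-1$,
the polynomial $P_i$ divides a nonzero homogeneous polynomial, so it is
homogeneous. Hence all its monomials have degree $e$ in this grading, and total
degree at most $e$. This forces $P_i=c\Phi_i$. Likewise $Q_j=c^{-1}\Phi_j'$. So there
is no term of lower degree, a contradiction.

Consequently the parts of the $a_{ij}$ with $m=e$ form a matrix of determinant zero
over $V[\xi_0,\xi_1,\eta_0,\eta_1]$. Write it as $(P_iQ_j)$. The factors are
bihomogeneous. After scaling, they reduce modulo $t$ to $\Phi_i$ and $\Phi_j'$, by
the second fact. So $P_i$ has bidegree $(e,0)$ and $Q_j$ has bidegree $(0,e)$.
Dehomogenizing them gives $\phi_i$ and $\psi_j$.
\end{proof}


\subsection{Orbits of quadratic maps}


Let $(\epsilon,\pi)$ be either $(0,1)$ or $(1,t)$, and put $g(\xi)=\xi^2-\epsilon\xi$.
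Let $\tau_0,\tau_1,\ldots$ be a sequence in $V$ that takes infinitely many values and
satisfies
$$
\pi\tau_{i+1}=g(\tau_i)\qquad\text{for all }i\geq0.
$$
Put $\Sigma_l=\sum_{i,j\in\{0,1\}}X_{ij}^3W_{ijl}$ for $l=1,2,3$, and consider the
following equations over $A$:
\begin{align}
X_{00}X_{11}-X_{01}X_{10}&=0,\label{e0}\\
X_{10}-u(\xi-\tau_0)Y_1&=\Sigma_1,\label{e1}\\
X_{10}-X_{01}-u(\xi-\eta)Y_2&=\Sigma_2,\label{e2}\\
ZX_{00}X_{01}-X_{10}Y_3-u^2(\pi\eta-g(\xi))Y_4&=\Sigma_3.\label{e3}
\end{align}
Expanding the unknowns and the equations in the basis $1,u\xi$ gives a system
$\mbf f$ over $R$. It consists of $8$ polynomials of degree at most $4$ in $42$
variables.

\begin{lemma}\label{orbit}
Let $e\geq2$ and suppose that $t^n$ divides $\tau_{e-2}+\tau_{e-1}-\epsilon$. Then
there is $\mbf a\in R^{42}$ with
$$
\mbf f(\mbf a)\subseteq t^nR,\qquad
H_{\mbf f/R}(\mbf a)\supseteq(x_1,x_2,x_3)^{64e},
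$$
which is not congruent modulo $\mf m^{e+1}$ to any zero of $\mbf f$.
\end{lemma}

\begin{proof}
Put
\begin{gather*}
\phi(\xi)=\prod_{i=0}^{e-1}(\xi-\tau_i),\qquad
\chi(\xi)=\prod_{i=0}^{e-1}(g(\xi)-\pi\tau_i),\\
q(\xi)=(g(\xi)-\pi\tau_0)\prod_{i=0}^{e-3}(\xi+\tau_i-\epsilon).
\end{gather*}
We have $g(\xi)-\pi\tau_{i+1}=(\xi-\tau_i)(\xi+\tau_i-\epsilon)$, and
$\xi+\tau_{e-2}-\epsilon\equiv\xi-\tau_{e-1}\pmod{t^n}$. Hence
$\chi\equiv\phi q\pmod{t^n}$. Let $\mbf a$ be the point given by
\begin{gather*}
X_{ij}=u^e\phi(\xi)^i\phi(\eta)^j,\qquad Z=\pi^e,\qquad W_{ijl}=0,\\
Y_1=u^{e-1}\frac{\phi(\xi)}{\xi-\tau_0},\qquad
Y_2=u^{e-1}\frac{\phi(\xi)-\phi(\eta)}{\xi-\eta},\\
Y_3=u^eq(\xi),\qquad
Y_4=u^{2e-2}\,\frac{\pi^e\phi(\eta)-\chi(\xi)}{\pi\eta-g(\xi)}.
\end{gather*}
These values lie in $A$. For $Y_4$, note that the quotient is a polynomial of degree
$e-1$ in $\pi\eta$ and $g(\xi)$. Equations (\ref{e0})--(\ref{e2}) hold exactly, and
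the error in (\ref{e3}) is $u^{2e}(\chi-\phi q)\in t^nA$. So
$\mbf f(\mbf a)\subseteq t^nR$.

The Jacobian matrix of $\mbf f$ at $\mbf a$ is that of (\ref{e0})--(\ref{e3}), viewed
as an $R$-linear map. In its cokernel, $X_{ij}^3$ kills the last three of the four
$A$-generators, and $X_{ij}$ kills the first modulo these. So the $X_{ij}^4$ kill the
cokernel. Division by the monic polynomials $\phi(\xi)^4$ and $\phi(\eta)^4$ shows that
the ideal of $A$ generated by the $X_{ij}^4$ contains $u^{8e}p$ for every $p$ of
degree at most $8e$ in each variable. Thus $(x_1,x_2,x_3)^{8e}$ kills the cokernel.
By Fitting's lemma, the eighth power of this ideal lies in the ideal of $8$-minors,
which is contained in $H_{\mbf f/R}(\mbf a)$.

Suppose now that we have an exact solution congruent to this point modulo
$\mf m^{e+1}A$. By (\ref{e0}), Lemma \ref{rigid} applies to its coordinates $X_{ij}$
and gives nonzero polynomials $\phi_i,\psi_j$. Since $\phi_0\equiv\psi_0\equiv1\pmod t$,
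neither $\phi_0$ nor $\psi_0$ has a root in $V$. Each $\Sigma_l$ is divisible by
$u^{3e}$ in $V[\xi,\eta][[u]]$. The coefficient $Z_0\in V$ of $u^0$ in $Z$ is nonzero,
being congruent to $\pi^e$ modulo $t^{e+1}$.

Put $\xi=\tau_0$ in (\ref{e1}) and $\eta=\xi$ in (\ref{e2}). The coefficients of $u^e$
give
\begin{equation}\label{roots}
\phi_1(\tau_0)=0,\qquad\phi_1\psi_0=\phi_0\psi_1 .
\end{equation}
Next put $\eta=g(\xi)/\pi$ in (\ref{e3}). In $K[\xi][[u]]$ we get
$ZX_{00}X_{01}\equiv X_{10}Y_3\pmod{u^{3e}}$. The left side has order $2e$ in $u$, with
initial coefficient $Z_0\phi_0(\xi)^2\psi_0(g/\pi)\psi_1(g/\pi)$. This must be a multiple
of the initial coefficient $\phi_1(\xi)\psi_0(g/\pi)$ of $X_{10}$. Hence
$$
\phi_1(\xi)\ \text{ divides }\ \phi_0(\xi)^2\,\psi_1(g(\xi)/\pi)\ \text{ in }K[\xi].
$$
If $\phi_1(\tau_i)=0$, it follows that $\psi_1(\tau_{i+1})=0$, and then
$\phi_1(\tau_{i+1})=0$ by (\ref{roots}). So every $\tau_i$ is a root of $\phi_1$. This is
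impossible, since the $\tau_i$ take infinitely many values.
\end{proof}

\begin{theorem}\label{growth}
Let $k$ be any field and $R=k[[t,x_1,x_2,x_3]]$.

(i) There is a system $\mbf f$ with coefficients in $k[t,x_1,x_2,x_3]$ such that
$\beta_n(\mbf f)>2^{n-3}$ for all $n\geq3$.

(ii) For every function $F\colon\mathbb N\to\mathbb N$ there is a system $\mbf f$ over
$R$ such that $\beta_n(\mbf f)>F(n)$ for infinitely many $n$.

In both cases $\mbf f$ consists of $8$ polynomials of degree at most $4$ in $42$
variables, and the inequalities are witnessed by approximate solutions $\mbf a$ with
$H_{\mbf f/R}(\mbf a)\supseteq(x_1,x_2,x_3)^{64n}$.
\end{theorem}

\begin{proof}
(i) Take $(\epsilon,\pi)=(0,1)$ and $\tau_i=t^{2^i}$. Then $t^{2^{e-2}}$ divides
$\tau_{e-2}+\tau_{e-1}$. Apply Lemma \ref{orbit} with $e=n-1$.

(ii) Take $(\epsilon,\pi)=(1,t)$. Choose integers $0\leq p_1<p_2<\cdots$ such that
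$$
n_j:=p_{j+1}-p_j-1\geq\max\{j,F(p_j+3)\}.
$$
For $\tau\in V$, the equation $\xi(\xi-1)=t\tau$ has one root congruent to $0$ and one
congruent to $1$ modulo $t$. Modulo $t^{l+1}$ these roots depend only on $\tau$ modulo
$t^l$. By successive approximation there is therefore a sequence in $V$ with
$\tau_i(\tau_i-1)=t\tau_{i+1}$, such that $\tau_i\equiv1\pmod t$ if $i$ is one of the
$p_j$, and $\tau_i\equiv0\pmod t$ otherwise.

In the second case $\ord_t\tau_i=1+\ord_t\tau_{i+1}$. Hence $\ord_t\tau_{p_j+1}=n_j$ and
$\ord_t(\tau_{p_j}-1)=n_j+1$. As the $n_j$ are unbounded, the sequence takes infinitely
many values. Lemma \ref{orbit} with $e=p_j+2$ gives
$\beta_{p_j+3}(\mbf f)>n_j\geq F(p_j+3)$.
\end{proof}

\begin{remark}
Apply Theorem \ref{main} to these systems with $I=\mf m^n$, $J=(x_1,x_2,x_3)^{64n}$,
$z=t$ and $e=64n$. Any admissible constant satisfies $Cn>2^{n-3}$ in case (i), and
$Cn>F(n)$ for infinitely many $n$ in case (ii). So $C$ cannot be bounded in terms of
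$R$, $e$, and the number, degrees and number of variables of the equations. Estimates
of that kind, such as the one in \cite{rond4}, need a restriction on the ring or on the
coefficients, and our proof does not recover them. We do not know whether Artin
functions over power series rings in two or three variables are always bounded by
polynomials.
\end{remark}


\end{document}
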